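\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\epsilon}
\def\He{{H\'enon }}

\title[Hyperbolic H\'enon maps with many attracting cycles]{Hyperbolic quadratic H\'enon maps with arbitrarily many attracting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the complex \He maps $H_{b,c}(x,y)=(x^2+c-by,x)$ near the degenerate parameter $(b,c)=(0,-2)$. We prove that for every $N\geq1$ some map in this family is hyperbolic and has exactly $N$ attracting cycles. We also construct hyperbolic maps with two attracting cycles and connected Julia set. When there are two or more attracting cycles, the dynamics on the Julia set is not conjugate to the natural extension of any hyperbolic polynomial. In the proofs, as in work of Radu and Tanase, cones defined by a local normalizing coordinate are patched with a global cone field.
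\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Attracting cycles are scarce in one complex variable. By a theorem of P.~Fatou each of them attracts a critical point, so a quadratic polynomial has at most one. In two variables there is no such bound. S.~Newhouse \cite{N} discovered that homoclinic tangencies can produce infinitely many sinks, and holomorphic examples were given by E.~Gavosto \cite{G} and G.~Buzzard \cite{Bu}. Those maps are not hyperbolic. A hyperbolic \He map has finitely many attracting cycles \cite{BS1}, and one may ask whether their number is bounded in terms of the degree. We show that it is not, even in degree two.

In \cite{RT}, R.~Radu and R.~Tanase found hyperbolic \He maps arbitrarily close to a polynomial which is not hyperbolic. They use a normalizing coordinate near a piece of stable manifold of a fixed point, in which the horizontal motion is almost one-dimensional. They define cones in this coordinate and patch them with cones defined elsewhere, with estimates that are uniform as the parameter degenerates. Their polynomial is parabolic. A similar patching appears in our proof, near the Chebyshev polynomial $x^2-2$, whose critical point lands on a repelling fixed point.

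Section \ref{sec:model} is devoted to one-dimensional dynamics. It treats a model with several critical values, at distances of order $b,b^2,b^3,\dots$ from a distinguished one. We show how to make $N$ of them fall into different attracting cycles while the others escape. The main step is Proposition \ref{prop:new}, which creates a new attracting cycle and keeps the old ones. In Section \ref{sec:henon} we show that this model governs the \He map.

We work with the automorphisms
\[
H=H_{b,c}:(x,y)\mapsto(x^2+c-by,\ x),\qquad b\neq0,
\]
of Jacobian $b$. Let $K^\pm$ be the sets of points with bounded forward, respectively backward, orbit. Set $U^+=\C^2-K^+$ and $J=\partial K^+\cap\partial K^-$. The map is \emph{hyperbolic} if its Julia set $J$ is a hyperbolic set.

\begin{thm}[\textbf{Many sinks}]\label{thm:A}
For every $N\geq1$ there are parameters $(b,c)$, arbitrarily close to $(0,-2)$, such that $H_{b,c}$ is hyperbolic and has exactly $N$ attracting cycles.
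\end{thm}

The classical hyperbolic \He maps are the horseshoes and the small perturbations of hyperbolic polynomials, studied by J.~Hubbard and R.~Oberste-Vorth \cite{HOV} and by J.E.~Forn{\ae}ss and N.~Sibony \cite{FS}. In degree two these have at most one attracting cycle, and so do the hyperbolic maps of \cite{RT}. R.~Oliva \cite{O} found numerically a quadratic map with two attracting cycles which appears to be hyperbolic and to have connected Julia set. We know of no earlier proof that maps with these properties exist. Our second theorem provides them, although not at Oliva's parameter.

\begin{thm}[\textbf{Connectivity}]\label{thm:B}
There are parameters $(b,c)$, arbitrarily close to $(0,-2)$, such that $H_{b,c}$ is hyperbolic, has exactly two attracting cycles, and has connected Julia set.
\end{thm}

A hyperbolic \He map is called \emph{planar} if its restriction to $J$ is topologically conjugate to the natural extension of a hyperbolic polynomial on its Julia set. Y.~Ishii \cite{I1} gave the first non-planar example, of degree three, by a computer-assisted proof. See \cite{I2,X} for the problem of constructing further examples.

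\begin{cor}\label{cor:C}
There are infinitely many non-planar hyperbolic quadratic \He maps which are pairwise non-conjugate on their Julia sets. There is also a non-planar hyperbolic quadratic \He map with connected Julia set.
\end{cor}

These results are proved in Section \ref{subsec:final}. We do not know whether the number of attracting cycles is bounded for hyperbolic quadratic maps with connected Julia set.

Several ideas come from earlier work. That a strongly dissipative map has many critical values, indexed by backward itineraries, goes back to M.~Benedicks and L.~Carleson \cite{BC}. Our first window is a small copy of the Mandelbrot set near $-2$, as in \cite{EE}. Creating sinks one after another is Newhouse's scheme, and a second parameter is used for this purpose in \cite{BMP}. Obtaining hyperbolicity by avoiding all tangencies is the strategy of J.~Palis and F.~Takens \cite{PT}. The last step, from a dominated splitting to hyperbolicity, is a theorem of M.~Lyubich and H.~Peters \cite{LP}.

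\section{Attracting cycles in a one-dimensional model}\label{sec:model}

\subsection{The model}\label{subsec:model}

\noindent\textbf{Notations and conventions.} A number $\e>0$ tends to $0$ along a sequence, and we pass to subsequences when needed. Put $T=\log(1/\e)$. The parameters satisfy
\begin{equation}\label{eq:param}
b=b_0e^s,\qquad b_0=\pm\e,\qquad |s|<1/2,\qquad |c+2|<\e^{1/3}.
\end{equation}
Constants do not depend on $\e$, and $\alpha$ denotes a positive constant which may change from line to line. We write $X\simeq Y$ if $X=Y(1+O(\e^\alpha))$. We say that $X$ has \emph{order} $d$ if $|X|=\e^{d+o(1)}$. Statements in which an order ranges over an open interval are uniform on compact subintervals. An error $O(\e^\alpha)$ keeps this form after multiplication by $\e^{-o(1)}$, for instance by a power of $T$.

Fix $m\geq2$. The elements of $\{1,\dots,m,*\}$ are called \emph{types}. The model consists of constants $\tau_l<0$, nonzero real constants $C_1,\dots,C_m$, holomorphic functions $\lambda,\gamma_l,v_l$ of $(b,c)$, and holomorphic functions $E_l(u)$ of $(u,b,c)$. For each $\alpha>0$ the latter are defined for $|u|\leq\e^\alpha$ when $\e$ is small. We assume:
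\begin{itemize}
\item[(M1)] $\lambda\simeq4$ and $\gamma_l\simeq\tau_l$;
\item[(M2)] $E_l(u)-v_l\simeq\tau_lu^2/4$ for $|u|\leq\e^\alpha$;
\item[(M3)] $v_l-v_*\simeq C_lb^l$ for $l\neq*$;
\item[(M4)] $\partial_cv_l\simeq-1/6$, and $v_l=O(\e)$ when $c=-2$.
\end{itemize}
These properties are verified for the \He family in Proposition \ref{prop:model}.

\begin{defn}\label{def:return}
An \textbf{elementary return} of type $l$ and length $n\asymp T$ is the map
\[
\theta\mapsto E_l(\lambda^n\theta/\gamma_l-1).
\]
It is applied only where its \emph{entry} $\lambda^n\theta/\gamma_l-1$ is $O(\e^\alpha)$. A \textbf{return} is a composition of at most $(\log T)^{O(1)}$ elementary returns, possibly none. Its type and entry are those of the last one, and its length is the sum of the lengths. A point \textbf{escapes} if some return takes it to a point $\theta$ of positive order with $|\arg\theta|\leq\pi-\alpha$.
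\end{defn}

Note that $\lambda^n\simeq4^n$ when $n\asymp T$. The critical values of the \He map will lie in the set $\V=\V_1\cup\dots\cup\V_m\cup\V_*$, where
\begin{equation}\label{eq:V}
\V_l=\{|\theta-v_*-C_lb^l|\leq\e^{l+1/4}\},\qquad \V_*=\{|\theta-v_*|\leq\e^{m+1/2}\}.
\end{equation}

\subsection{Windows}

\begin{defn}\label{def:window}
A \textbf{window} of type $l$ and order $p$ consists of a return $R$ of type $l$, with entry $I(\theta)$, and of numbers $a$ and $M$ with the following properties:
\begin{itemize}
\item[(a)] $|M|\asymp\e^{-p}$ and $a-v_*=O(\e^p)$;
\item[(b)] for each $\alpha>0$, the return is defined on $|\theta-v_*|\leq\e^{p/2+\alpha}$, and there
\[
\tau_lI(\theta)^2/4\simeq M(\theta-a)^2;
\]
\item[(c)] the \emph{parameter} $\chi=M(v_l-a)$ satisfies $|\chi|<1/10$.
\end{itemize}
The \emph{coordinate} of the window is $\zeta=M(\theta-a)$. A point is \textbf{trapped} by the window if some return takes it into $\{|\zeta|<1/4\}$.
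\end{defn}

By (M2), in this coordinate $R$ has the form
\begin{equation}\label{eq:quad}
\zeta\mapsto\chi+\zeta^2(1+O(\e^\alpha)).
\end{equation}
In particular, if $\delta=\theta-v_*$ has order $d\in(p/2,p)$, then
\begin{equation}\label{eq:rule1}
R(\theta)-v_*\simeq M\delta^2,\quad\mbox{which has order } 2d-p.
\end{equation}

Let $B_\chi$ be the B\"ottcher coordinate of $\zeta^2+\chi$. For $|\chi|\leq1/10$ and $|\zeta|\geq3$ we have
\begin{equation}\label{eq:B}
B_\chi(\zeta)=\zeta+\chi\,O(\zeta^{-1}),\qquad \partial_\zeta B_\chi(\zeta)=1+\chi\,O(\zeta^{-2}).
\end{equation}

\begin{lemma}\label{lemma:bottcher}
Suppose that $|\zeta(\theta)|\geq4$ and that $B_\chi(\zeta)^{2^k}/M$ has order $d\in(0,p)$. Then $R^k$ is defined at $\theta$, and $R^k(\theta)-v_*\simeq B_\chi(\zeta)^{2^k}/M$.
\end{lemma}
\begin{proof}
We have $2^k=O(T)$. Let $\zeta_j$ be the successive iterates of $\zeta$. As long as \eqref{eq:quad} applies, it gives $B_\chi(\zeta_{j+1})=B_\chi(\zeta_j)^2(1+O(\e^\alpha))$. Hence
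\[
B_\chi(\zeta_j)=B_\chi(\zeta)^{2^j}(1+O(2^j\e^\alpha)).
\]
For $j<k$ this shows that $|\zeta_j|\leq\e^{(d-p)/2-o(1)}$, so $\zeta_j$ is in the domain of $R$ and the induction continues. Finally $\zeta_k$ has negative order, so $B_\chi(\zeta_k)\simeq\zeta_k\simeq M(R^k(\theta)-v_*)$.
\end{proof}

\begin{defn}\label{def:family}
A \textbf{family of windows} is given by a holomorphic map $(s,\chi)\mapsto c$ on $\D_r\times\D_{1/10}$, injective in $\chi$, and by a window with parameter $\chi$ at each $(b_0e^s,c)$. Here $r$ does not depend on $\e$. We require that the elementary returns have the same types and lengths throughout the family, that $a$ be holomorphic, and that $M=M(s)$ be a holomorphic function of $s$ alone. We also require that $\e^pM(s)$ converge uniformly to a nonvanishing function $\mu(s)$.
\end{defn}

Suppose that the order of a family is equal to its type $l$. Then $\kappa_\e(s)=-C_lb^lM(s)$ converges to a function $\kappa(s)$, and by (M3)
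\begin{equation}\label{eq:kappa}
\zeta(v_*)=\chi+\kappa_\e(s)+O(\e^\alpha).
\end{equation}
Let $A$ be a constant, large in terms of $m$. Let $d_0$ be half the order of the first window that we construct. We call the family \textbf{adapted} if $|\kappa(0)|\geq A$ and there are integers $k=k(\e)$ such that
\begin{equation}\label{eq:adapted}
2^k/T\to\sigma,\qquad l-d_0<\sigma\log|\kappa(0)|<l .
\end{equation}

\begin{remark}\label{rem:adapt}
If we are free to prescribe $|M(0)|$ within a factor of $17$, then we can make the family adapted. Indeed, choose $k$ so that $\exp((l-d_0/2)2^{-k}T)$ lies in $[20A,400A^2]$, and make $|\kappa_\e(0)|$ lie within a factor of $17$ of this number. Along a subsequence, $\sigma\log|\kappa(0)|=l-d_0/2+O(1/\log A)$.
\end{remark}

\begin{lemma}\label{lemma:first}
For $l\in\{1,3\}$, $l\leq m$, there is an adapted family of type and order $l$, with $\mu$ constant. On this family $v_*=O(\e^{d_0})$, where $d_0=l/2$.
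\end{lemma}
\begin{proof}
Take the elementary return of type $l$ and length $n$, where $16^n\asymp\e^{-l}$. Put $a=\gamma_l\lambda^{-n}$ and $M=16^n/(4\tau_l)$. Then $|a|\asymp\e^{l/2}$. By (M4) and Cauchy's estimate for $a$, we have $\partial_c(v_l-a)\simeq-1/6$ for $|c+2|<\e^{1/3}/2$. Also $v_l-a=O(\e^{1/2})$ at $c=-2$. So $c\mapsto\chi=M(v_l-a)$ is injective on this disk and covers $\D_{1/10}$. Its inverse defines the family. Properties (a) and (b) follow from (M1) and (M3). We choose $n$ by Remark \ref{rem:adapt}.
\end{proof}

\subsection{Creating a new window}

In an adapted family the point $v_*$ lies far outside the filled Julia set of $\zeta^2+\chi$. It leaves the window after $k$ iterates, and its position at that time varies rapidly with $\chi$. We can therefore steer it to a new return without destroying the old window.

\begin{prop}[\textbf{New window}]\label{prop:new}
Let $W$ be an adapted family of type $l$ on which $v_*=O(\e^{d_0})$. Let $0<\nu<d_0$ and $\tilde p=2l+\nu$. Let $\tilde l$ be a type with $\tilde l=*$ or $\tilde l\geq\tilde p$. Let $\tilde n$ be integers such that $4^{k+\tilde n}\e^\nu$ has a positive limit, where $k$ is as in \eqref{eq:adapted}. Then there is a family $\widetilde W$ of type $\tilde l$ and order $\tilde p$, whose parameters $(b,c)$ are among those of $W$, with the following properties.
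\begin{itemize}
\item[(a)] On $\widetilde W$ the parameter of $W$ is $\chi_\e(s)+O(\e^\alpha)$. The holomorphic functions $\chi_\e$ converge to the solution $\chi_0$ of
\[
B_{\chi_0(s)}(\chi_0(s)+\kappa(s))=\kappa(0),\qquad\chi_0(0)=0.
\]
\item[(b)] $\widetilde M=\tau_*4^{\tilde n-1}D^2$, where $D(s)=2^kM(s)\,(\partial_\zeta\log B_{\chi_\e})(\chi_\e+\kappa_\e)$.
\item[(c)] If $\delta=\theta-v_*$ has order $d\in(l,\tilde p/2)$, then some return takes $\theta$ to a point $\theta'$ with $\theta'-v_*\simeq4^{-\tilde n}\widetilde M\delta^2$. This has order $2(d-l)$.
\item[(d)] Let $\eta=\mu'(0)/\mu(0)$ and $\tilde\eta=\tilde\mu'(0)/\tilde\mu(0)$. Then
\[
\chi_0'(0)=O\big((l+|\eta|)|\kappa(0)|\big),\qquad \tilde\eta=2\eta+O\big((l+|\eta|)/A\big).
\]
\end{itemize}
\end{prop}
\begin{proof}
Let $(s,\chi,\zeta)$ range over a small fixed neighborhood of the base point $(0,0,\kappa(0))$. By \eqref{eq:adapted}, the order of $B_\chi(\zeta)^{2^k}/M$ stays in a compact part of $(0,d_0)$. Since $v_*=O(\e^{d_0})$, Lemma \ref{lemma:bottcher} gives $R^k(\theta)\simeq B_\chi(\zeta)^{2^k}/M$.

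Choose $n\asymp T$ so that $|\lambda^nR^k(\theta)|\asymp1$ at the base point. Let $\Lambda$ be a branch of $\log(\lambda^nR^k(\theta)/\gamma_*)$ which is bounded at the base point. Then
\begin{equation}\label{eq:Lambda}
\Lambda=2^k\log\frac{B_\chi(\zeta)}{\kappa(0)}+\Lambda_1(s)+O(\e^\alpha),
\end{equation}
with $\Lambda_1$ bounded. Define $\widetilde R$ to be $R^k$, followed by the elementary return of type $*$ and length $n$, followed by the elementary return of type $\tilde l$ and length $\tilde n$. The last two have entries
\[
u=e^\Lambda-1\qquad\mbox{and}\qquad\tilde I=\lambda^{\tilde n}E_*(u)/\gamma_{\tilde l}-1.
\]

\smallskip
\noindent(1) \emph{The parameters.} The number $4^{-\tilde n}$ has order $\nu<d_0$. By (M2) and Rouch\'e's theorem, $\tilde I$ vanishes at a point $u_0(s,\chi)$, holomorphic in $(s,\chi)$, with
\[
u_0^2\simeq4^{1-\tilde n}\tau_{\tilde l}/\tau_*.
\]
By \eqref{eq:Lambda}, the equation $\Lambda=\log(1+u_0)$ has a unique solution $\zeta$ near $\kappa(0)$ for $(s,\chi)$ in a fixed neighborhood of $(0,0)$. This solution converges to $B_\chi^{-1}(\kappa(0))$. Let $\tilde a$ be the corresponding value of $\theta$. Since $v_{\tilde l}-v_*=O(\e^{\tilde p})$, formula \eqref{eq:kappa} gives
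\[
\Delta:=M(v_{\tilde l}-\tilde a)\longrightarrow\chi+\kappa(s)-B_\chi^{-1}(\kappa(0)).
\]
The limit vanishes at $(0,0)$, where its $\chi$-derivative is $1+O(1/A)$. Hence $(s,\Delta)$ are coordinates on a fixed neighborhood of $(0,0)$.

Let $\chi=\chi_\e(s)$ be the curve $\Delta=0$, and define $\widetilde M$ by (b). Then $\e^{\tilde p}\widetilde M$ converges to a nonvanishing function. The function
\[
\tilde\chi=\widetilde M(v_{\tilde l}-\tilde a)=(\widetilde M/M)\Delta
\]
is a coordinate, and $|\tilde\chi|<1/10$ implies $\chi=\chi_\e(s)+O(\e^{\tilde p-l})$. We take $(s,\tilde\chi)$ as the variables of $\widetilde W$, after reducing $r$. This proves (a), and $\tilde a-v_*=O(\e^{\tilde p})$.

\smallskip
\noindent(2) \emph{The return.} Suppose that $\theta-v_*=O(\e^{l+\alpha})$. Differentiating \eqref{eq:Lambda} in $\zeta$ by Cauchy's estimate, we get
\[
u-u_0\simeq D(\theta-\tilde a).
\]
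Here $D$ has order $-l$ and $u_0$ has order $\nu/2$.

If $\theta-v_*=O(\e^{\tilde p/2+\alpha})$, then $u\simeq u_0$. By (M2) we have $E_*'(u)\simeq\tau_*u_0/2$, so $\tilde I\simeq2(u-u_0)/u_0$. Therefore
\[
\tau_{\tilde l}\tilde I^2/4\simeq\tau_{\tilde l}D^2(\theta-\tilde a)^2/u_0^2\simeq\widetilde M(\theta-\tilde a)^2,
\]
and $\widetilde W$ is a family of windows.

If instead $\delta$ has order in $(l,\tilde p/2)$, then $u\simeq D\delta$. So $E_*(u)-v_*\simeq\tau_*D^2\delta^2/4$, which is (c).

\smallskip
\noindent(3) \emph{The derivatives.} We have $\kappa'(0)=(l+\eta)\kappa(0)$. Differentiating the equation in (a) and using \eqref{eq:B} gives $\chi_0'(0)=-\kappa'(0)(1+O(1/A))$. By (a) and (b), $\tilde\mu$ is a constant multiple of
\[
\mu^2\,\big(\partial_\zeta B_{\chi_0}(\chi_0+\kappa)\big)^2.
\]
By \eqref{eq:B}, the logarithmic derivative of the second factor at $s=0$ is $O(\chi_0'(0)/\kappa(0)^2)$. This proves (d).
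\end{proof}

\subsection{The orbits of the critical values}

\begin{defn}\label{def:regular}
A parameter is \textbf{$N$-regular} if it has windows $W_1,\dots,W_N$, of increasing orders and with coordinates $\zeta_1,\dots,\zeta_N$, such that $|\zeta_i(v_*)|\geq4$ for $i<N$ and every point of $\V$ escapes or is trapped by some $W_i$.
\end{defn}

As with the other notions of this section, this refers to a sequence $\e\to0$, with uniform constants.

\begin{thm}\label{thm:modelA}
Let $N\geq1$ and $m=2^{N+1}-1$. Along a sequence $\e\to0$ there are values of $b$, and for each of them a nonempty open set of $c$, such that $(b,c)$ is $N$-regular.
\end{thm}
\begin{proof}
Take $b_0=\e$ and $l_i=2^{i+1}-1$. Thus $l_0=1$, $l_1=3$, $l_{i+1}=2l_i+1$ and $l_N=m$. Lemma \ref{lemma:first} gives a family $W_1$ of type $3$, with $d_0=3/2$. Apply Proposition \ref{prop:new} repeatedly with $\nu=1$, choosing $\tilde n$ by Remark \ref{rem:adapt}. We obtain adapted families $W_1,\dots,W_N$ of type and order $l_i$. A subscript $i$ will refer to $W_i$.

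We restrict to the parameters of $W_N$ with $|\chi_N|<\e$. For fixed $s$ they form an open set of $c$. On them $\chi_i=\chi_{i,\e}(s)+O(\e^\alpha)$, where $\chi_{i,\e}\to\chi_{i,0}$ and $\chi_{N,\e}=0$. By part (d) of the proposition and induction,
\begin{equation}\label{eq:slopes}
\mu_i'(0)/\mu_i(0)=O(1/A),\qquad\chi_{i,0}'(0)=O(|\mu_i(0)|),\qquad|\mu_i(0)|\asymp|\kappa_i(0)|\geq A.
\end{equation}
The implied constants here and in step (2) below depend only on $N$. By \eqref{eq:kappa} we have $|\zeta_i(v_*)|\geq4$ for $s$ near $0$.

On $\V_{l_i}$ we have $\zeta_i=\chi_i+o(1)$, so this disk is trapped by $W_i$. We will choose $s$ so that all the other disks escape. Write $\delta=\theta-v_*$.

\smallskip
\noindent(1) \emph{Integer orders.} Let $l\in\{1,\dots,m\}$ be different from $l_1,\dots,l_N$. On $\V_l$ we have $\delta\simeq C_lb^l$. An integer $d$ with $l_{i-1}<d<l_i$ satisfies $d>l_i/2$. So if $\delta$ has order $d$, then \eqref{eq:rule1} applies in $W_i$ and produces the order $2d-l_i$, which is a smaller positive integer.

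After $j<m$ such steps we reach an order $d\in\{1,l_1,\dots,l_{N-1}\}$. At that point $\delta\simeq\e^dX_\e(s)$, where $X_\e$ converges to a nonvanishing holomorphic function $X$. This limit is obtained from $C_le^{ls}$ by $j$ substitutions of the form $X\mapsto\mu_iX^2$. By \eqref{eq:slopes},
\begin{equation}\label{eq:X}
X'(0)/X(0)=2^jl+O(1/A),\qquad\mbox{and}\quad 1/X(0)=O(1/A)\ \mbox{ if }j\geq1.
\end{equation}
In particular $X$ is not constant. If $d=1$, then $\theta\simeq\delta$, because $v_*=O(\e^{3/2})$. In that case $\V_l$ escapes whenever $s$ tends to a point $s_0$ with $X(s_0)\notin\R$.

\smallskip
\noindent(2) \emph{Landing in a window.} Suppose instead that $d=l_i$ with $i\geq1$. Then $j\geq1$. The point we have reached satisfies $\zeta_i=Z_\e(s)+O(\e^\alpha)$, where
\[
Z_\e\longrightarrow Z=\chi_{i,0}+\kappa_i+\mu_iX.
\]
By \eqref{eq:slopes} and \eqref{eq:X}, $Z(0)=\mu_i(0)X(0)(1+O(1/A))$ and $Z'(0)/Z(0)=2^jl+O(1/A)$. Put
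\[
\Phi_\e=\log B_{\chi_{i,\e}}(Z_\e),\qquad\Phi=\lim\Phi_\e .
\]
By \eqref{eq:B},
\[
\Phi'(0)=Z'(0)/Z(0)+O\big(\chi_{i,0}'(0)/Z(0)^2\big)=2^jl+O(1/A)\neq0 .
\]
The disk $\V_*$ is in the same situation from the start, with $i=N$, $Z=\kappa_N$ and $\Phi'(0)=m+O(1/A)$.

In all these cases $|Z|>4$ and $\operatorname{Re}\Phi>0$ near $s=0$. Choose integers $h$ with $2^h/T\to\omega>0$, where $\omega\operatorname{Re}\Phi<l_i$ near $s=0$. By Lemma \ref{lemma:bottcher}, after $h$ more iterates of $W_i$ we have
\begin{equation}\label{eq:random}
\delta\simeq\exp(2^h\Phi_\e(s))/M_i(s).
\end{equation}
This has order $d(s)=l_i-\omega\operatorname{Re}\Phi(s)\in(0,l_i)$, a nonconstant harmonic function of $s$.

\smallskip
\noindent(3) \emph{Choice of $s$.} There are finitely many disks to consider. Choose $s_0$ near $0$ so that $X(s_0)\notin\R$ for each disk ending at order $1$ in step (1). Require also that $\Phi'(s_0)\neq0$ and that $d(s_0)$ be irrational for each disk in step (2). These conditions exclude a set of measure zero. Let $s=s_0+t/T$, with $t\in\C$ fixed.

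We continue the orbit \eqref{eq:random}. If its order $d$ lies in an interval $(l_i/2,l_i)$, we apply \eqref{eq:rule1}, which doubles $l_i-d$ and keeps $d$ positive. If $d$ lies in $(l_{i-1},l_i/2)$ with $i\geq2$, we apply Proposition \ref{prop:new}(c), and the new order lies in $(0,1)$. The order stays irrational, so it is never an endpoint of these intervals. After a bounded number $q$ of steps it lies in $(0,3/2)$, and then $\theta\simeq\delta$.

Each step squares $\delta$ and multiplies it by a positive multiple of some $M_i(s)$. The arguments of these factors change by $o(1)$ as $t$ ranges over a bounded set. Hence at the end
\[
\arg\theta=\vartheta_\e+2^q\omega\operatorname{Im}(\Phi'(s_0)t)+o(1)\pmod{2\pi},
\]
where $\vartheta_\e$ does not depend on $t$. Along a subsequence $\vartheta_\e$ converges modulo $2\pi$. The limit of $\arg\theta$ then differs from $\pi$ unless $t$ belongs to a countable union of lines. We choose $t$ outside all these lines, for all the disks at once. Then every disk in steps (1) and (2) escapes.
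\end{proof}

With two windows we can do better and trap all of $\V$.

\begin{thm}\label{thm:modelB}
Let $m=2$. Along a sequence $\e\to0$ there are values of $b$, and for each of them a nonempty open set of $c$, such that $(b,c)$ is $2$-regular and every point of $\V$ is trapped.
\end{thm}
\begin{proof}
Let $b_0=b_*64^{-q}$ with $q\to\infty$, where
\[
b_*=64\,C_1^7/(\tau_*^3C_2^4).
\]
Let $W_1$ be the family of type $1$ given by Lemma \ref{lemma:first}, so that $d_0=1/2$. Apply Proposition \ref{prop:new} with $\nu=1/3$, $\tilde l=*$ and $\tilde n=q-k$. We get a family $W_2$ of order $7/3$. Take $s=0$ and $|\chi_2|<\e$. Then $\chi_1\to0$, and
\[
M_2=(1+o(1))\,\tau_*4^{q-1}\frac{M_1^2}{\kappa_{1,\e}(0)^2}=(1+o(1))\,\frac{\tau_*4^{q-1}}{C_1^2b^2}.
\]

The disk $\V_1$ is trapped by $W_1$. The disk $\V_*$ has radius $\e^{5/2}$, so it is trapped by $W_2$. On $\V_2$ the displacement $\delta\simeq C_2b^2$ has order $2$. We apply \eqref{eq:rule1} twice in $W_2$, obtaining the orders $5/3$ and $1$. The resulting displacement is
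\[
\delta\simeq M_2^3C_2^4b^8=(1+o(1))\,C_1b,
\]
by the choice of $b_*$. By \eqref{eq:kappa} the point reached has
\[
\zeta_1=\chi_1-C_1bM_1+M_1\delta+o(1)=o(1).
\]
So $\V_2$ is trapped by $W_1$.
\end{proof}

\section{Hyperbolicity for H\'enon maps}\label{sec:henon}

We keep the conventions of Section \ref{subsec:model}. An orbit of $H$ is written $(x_n,x_{n-1})$, and a tangent vector along it is written $(\xi_n,\xi_{n-1})$. Thus
\begin{equation}\label{eq:rec}
x_{n+1}=x_n^2+c-bx_{n-1},\qquad\xi_{n+1}=2x_n\xi_n-b\xi_{n-1}.
\end{equation}
For small $\e$ the bidisk $\B=\{|x|,|y|\leq3\}$ contains $K^+\cap K^-$. An orbit which leaves $\B$ enters $\{|x|>3,\ |x|\geq|y|\}$, stays there, and tends to infinity.

\subsection{Local dynamics -- the normalizing coordinate}

Let $(\beta,\beta)$ be the fixed point near $(2,2)$, and let $\lambda\simeq4$ be its unstable eigenvalue. Its unstable manifold $W^u$ is parametrized by
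\[
\Psi(\tau)=(\psi(\tau),\psi(\tau/\lambda)),\qquad H\circ\Psi(\tau)=\Psi(\lambda\tau),
\]
where $\psi$ is entire, $\psi(0)=\beta$ and $\psi'(0)=1$. The function $\psi$ depends holomorphically on $(b,c)$ near $(0,-2)$. At that parameter $\psi(\tau)=2\cosh\sqrt\tau$.

Put $L=\lfloor\sqrt T\rfloor$ and $\rho=4^{-L}$, so that $\rho=\e^{o(1)}$. The \emph{critical box} is
\[
\Q=\{|x|\leq\rho,\ |y|\leq3\}.
\]
Suppose that $|x_0|<3\rho$ and $|x_{-1}|<4$, and that $|b|,|c+2|<\rho^2$. Then \eqref{eq:rec} gives
\begin{equation}\label{eq:block}
x_1=-2+O(\rho^2),\qquad x_n=2+O(4^n\rho^2)\quad\mbox{for }2\leq n\leq L.
\end{equation}
We define the \emph{normalizing coordinate} by
\[
\Theta(x_0,x_{-1})=\lambda^{-L}\psi^{-1}(x_L),
\]
using the branch of $\psi^{-1}$ with $\psi^{-1}(\beta)=0$. On this domain $\Theta$ is holomorphic in all four variables, and $\Theta=O(\rho^2)$.

\begin{lemma}\label{lemma:theta}
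For parameters as in \eqref{eq:param}:
\begin{itemize}
\item[(a)] $\Theta(x,y)=-\arcsin^2(x/2)+O(\e^{1/3})$;
\item[(b)] $\partial_y\Theta=b\,\big(1/4+O(\rho^{-2}(|x|+\e^{1/3}))\big)$ for $|x|<2\rho$ and $|y|\leq3$;
\item[(c)] $\|H^L(P)-\Psi(\lambda^L\Theta(P))\|\leq\e^{L/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
At $(b,c)=(0,-2)$, the substitution $x=2\sin\phi$ gives $x_L=2\cos(2^L\phi)$. So $\Theta=-\phi^2$ there, and (a) follows from the Schwarz lemma in $(b,c)$.

The derivative $\partial_y\Theta$ vanishes when $b=0$, so $\partial_y\Theta/b$ is holomorphic and bounded. To find its value at $x=0$ and $(b,c)=(0,-2)$, take $\xi_0=0$ and $\xi_{-1}=1$. To first order in $b$ we have $\xi_1=-b$ and $\xi_L=4^{L-1}b$. The value is therefore $1/4$, and (b) follows from the Schwarz lemma.

For (c), write the local unstable manifold as a graph $y=g(x)$. The images of $(x,y)$ and $(x,g(x))$ have the same second coordinate, and their first coordinates differ by $b(y-g(x))$. So each iterate near the fixed point multiplies $|y-g(x)|$ by $O(\e)$. By \eqref{eq:block} we get $x_{L-1}-g(x_L)=O(\e)^{L-3}$.
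\end{proof}

\subsection{Horizontal leaves and their critical values}

A \emph{leaf} is a holomorphic family of orbit segments $(x_{-m-1},\dots,x_{-1},x_0)$, parametrized by $x_0\in\D_{3\rho}$, with all entries bounded by $4$. By \eqref{eq:rec}, there is a backward orbit $(\bar x_{-j})$ of $0$ under $x^2-2$ such that
\begin{equation}\label{eq:chain}
x_{-j}=\bar x_{-j}+O(|x_0|+\e^{1/3}),\qquad1\leq j\leq m.
\end{equation}
The points $\bar x_{-j}$ lie in $(-2,2)-\{0\}$. The \emph{type} of the leaf is the first $j\leq m$ with $\bar x_{-j}<0$, or $*$ if there is none. The positive backward orbit of $0$ is $x^*_j=2\cos(\pi/2^{j+1})$.

On a leaf consider the function $g(x_0)=\Theta(x_0,x_{-1})$. By Lemma \ref{lemma:theta}(a) we have $g''=-1/2+o(1)$ on $\D_{2\rho}$. So $g$ has a unique critical point there, and this point is $O(\e^{1/3}/\rho)$. The \emph{critical value} $v$ of the leaf satisfies
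\begin{equation}\label{eq:fold}
|g-v|\leq2|g'|^2\quad\mbox{on }\D_{2\rho}.
\end{equation}

Put
\[
\tau_*=-\pi^2/4,\qquad\tau_l=-(\pi/2+2^l\pi)^2\quad(1\leq l\leq m).
\]
Since $\psi(-\phi^2)$ is close to $2\cos\phi$, the piece of $W^u$ near $\Psi(\tau_l)$ is a leaf of type $l$. Let $v_l$ be its critical value and $\Psi(\gamma_l)$ its critical point. Define
\[
E_l(u)=\Theta\circ\Psi(\gamma_l(1+u)),\qquad C_l=-\frac{x_l^*}{2\prod_{j<l}2x_j^*}.
\]

\begin{lemma}\label{lemma:values}
If a leaf has type $l\neq*$, its critical value satisfies
\[
v-v_*=C_lb^l\big(1+O(\e^{1/3-o(1)})\big).
\]
If it has type $*$, then $v-v_*=O(\e^{m+1-o(1)})$. In particular, the disk of radius $\frac12\e^{m+1/2}$ about $v$ lies in $\V$.
\end{lemma}
\begin{proof}
Compare the leaf with the leaf of $W^u$ of type $*$, at the same value of $x_0$. Mark the quantities of the latter with a hat, and put $\Delta_j=x_{-j}-\hat x_{-j}$. Then $\Delta_0=0$ and
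\[
\Delta_{j-1}=(x_{-j}+\hat x_{-j})\Delta_j-b\Delta_{j+1}.
\]
Read $l=m+1$ if the type is $*$. For $j<l$ the sum $x_{-j}+\hat x_{-j}$ is close to $2x_j^*\neq0$. By induction on $j$,
\[
\Delta_j=\frac{b\,\Delta_{j+1}}{x_{-j}+\hat x_{-j}+O(\e)}\qquad(1\leq j<l).
\]
Hence $\Delta_1=O(\e^{l-1})$. If $l\leq m$, then \eqref{eq:chain} gives
\[
\Delta_1=\frac{-2x_l^*\,b^{l-1}}{\prod_{j<l}2x_j^*}\big(1+O(|x_0|+\e^{1/3})\big).
\]

By Lemma \ref{lemma:theta}(b), $g-\hat g=O(\e^{l-o(1)})$ on $\D_{2\rho}$. By Cauchy's estimate, the two critical points differ by $O(\e^{l-o(1)})$. So, up to an error $O(\e^{2l-o(1)})$, the difference $v-v_*$ is the value of $g-\hat g$ at the critical point of $\hat g$. That value is $\frac14b\Delta_1(1+O(\e^{1/3-o(1)}))$, again by Lemma \ref{lemma:theta}(b).
\end{proof}

\begin{prop}\label{prop:model}
The data $\lambda,\tau_l,\gamma_l,v_l,C_l,E_l$ satisfy \textup{(M1)--(M4)}.
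\end{prop}
\begin{proof}
On a disk of radius $\asymp\rho$ about $\tau_l$, Lemma \ref{lemma:theta}(a) gives
\[
\Theta\circ\Psi(\tau)=-\big(\sqrt{-\tau}-\sqrt{-\tau_l}\big)^2+O(\e^{1/3}).
\]
Cauchy's estimates now yield (M1) and (M2). Property (M3) is contained in Lemma \ref{lemma:values}.

The function $v_l$ is holomorphic and $O(\rho^2)$ on a bidisk of radius $\asymp\rho^2$ about $(0,-2)$. For $b=0$ it equals $\lambda^{-2}\psi^{-1}(c^2+c)$. This vanishes at $c=-2$. Since $\partial_c\beta=-1/3$ there, its $c$-derivative is $(-3+1/3)/16=-1/6$. Property (M4) follows from Cauchy's estimates.
\end{proof}

\subsection{Trapping regions}

\begin{lemma}[\textbf{Shadowing}]\label{lemma:shadow}
Let $P\in\Q$. Let $R$ be a nonempty return of type $l$, length $n$ and entry $I$, defined at $\theta=\Theta(P)$. Then
\[
H^n(P)=\Psi(\gamma_l(1+I(\theta)))+O(\e^{L/4}).
\]
In particular $H^n(P)\in\Q$ and $\Theta(H^n(P))=R(\theta)+O(\e^{L/4})$.
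\end{lemma}
\begin{proof}
We build a pseudo-orbit. Follow the orbit of $P$ for $L$ steps, and jump to $\Psi(\lambda^L\theta)$. Then follow the orbit of that point until the time $n_1$ at which the first elementary return ends. We arrive at $\Psi(\lambda^{n_1}\theta)\in\Q$, where the value of $\Theta$ is the image of $\theta$ under that elementary return. Repeat this for each elementary return in $R$.

The pseudo-orbit stays in a fixed bounded set and ends at $\Psi(\gamma_l(1+I(\theta)))$. By Lemma \ref{lemma:theta}(c), its jumps are at most $\e^{L/2}$. So the true orbit differs from it by at most $C^n\e^{L/2}$, for a constant $C$. Now $n\leq T(\log T)^{O(1)}$, while $LT\asymp T^{3/2}$. Hence $C^n\leq\e^{-L/4}$.
\end{proof}

\begin{prop}[\textbf{Trapping regions}]\label{prop:trap}
At an $N$-regular parameter, $H$ has $N$ distinct attracting cycles $\mathcal O_1,\dots,\mathcal O_N$ with the following property. Let $P\in\Q$. If $\Theta(P)$ is trapped by $W_i$, then $P$ is attracted to $\mathcal O_i$. If $\Theta(P)$ escapes, then $P\in U^+$.
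\end{prop}
\begin{proof}
Consider a window of type $l$, length $n$ and coordinate $\zeta$. Put $r_0=2|\tau_lM|^{-1/2}$ and
\[
\Omega=\{\Psi(\gamma_l(1+u))+(0,z)\ :\ |u|<3r_0/5,\ |z|<\e^{L/10}\}.
\]
Since $\psi'(\tau_l)$ is bounded away from $0$, the set $\Omega$ is biholomorphic to a bidisk. By (M2), on $\Omega$ we have
\[
|\zeta\circ\Theta|\leq1/10+9/25+o(1)<1/2 .
\]
If $P\in\Q$ and $|\zeta(\Theta(P))|<1/2$, then $|I(\Theta(P))|\leq(1/2+o(1))r_0$, by Definition \ref{def:window}(b). By Lemma \ref{lemma:shadow}, $H^n$ maps all such points into a compact subset of $\Omega$. In particular $H^n(\Omega)\Subset\Omega$. By the Schwarz lemma, $H^n$ has an attracting fixed point which attracts $\Omega$. This defines the cycle $\mathcal O_i$ of the window $W_i$. The statement about trapped points follows from Lemma \ref{lemma:shadow}.

Let $i<j$, and let $n_i$ be the length of $W_i$. The cycle $\mathcal O_j$ contains a point $P\in\Q$ with $|\zeta_j(\Theta(P))|<1/2$. The order of $W_j$ is larger than that of $W_i$, so $\zeta_i(\Theta(P))=\zeta_i(v_*)+o(1)$. This number is bounded and has modulus at least $3$. By \eqref{eq:quad} and Lemma \ref{lemma:shadow}, $H^{n_i}(P)\neq P$. Every point of $\mathcal O_i$ is fixed by $H^{n_i}$, so $\mathcal O_i\neq\mathcal O_j$.

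Finally suppose that $\Theta(P)$ escapes. By Lemma \ref{lemma:shadow} we may assume that $\theta=\Theta(P)$ has positive order and $|\arg\theta|\leq\pi-\alpha$. Choose $n\asymp T$ with $1\leq|4^n\theta|<4$. As in the proof of that lemma, $H^n(P)=\Psi(\lambda^n\theta)+o(1)$. The first coordinate is $2\cosh\sqrt\tau+o(1)$, where $\tau$ lies in a fixed compact set disjoint from $(-\infty,0]$. So it stays a definite distance away from $[-2,2]$, the filled Julia set of $x^2-2$. A bounded number of further iterates takes the point into $\{|x|>3,\ |x|\geq|y|\}\subset U^+$.
\end{proof}

\subsection{Horizontal cones}

Define the \emph{horizontal cone} and the \emph{critical zone} by
\[
\mathcal C^h=\{|\xi_n|\geq\rho|\xi_{n-1}|\},\qquad\mathcal Z=\{P\in\Q:\Theta(P)\in\V\}.
\]
A time $n$ is \emph{critical} for an orbit if $|x_n|\leq\rho$. The cone $\mathcal C^h$ is not preserved at critical times. There we use instead the condition that $d\Theta$ is not too small on the vector. The next proposition patches the two conditions together.

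\begin{prop}[\textbf{Horizontal cones}]\label{prop:cones}
Consider an orbit which starts in $\B$, never visits $\mathcal Z$, and has no critical time in $[0,m]$. Let $(\xi_0,\xi_{-1})$ be a nonzero vector in $\mathcal C^h$. Suppose that $n\geq0$ does not lie in $(n',n'+L)$ for any critical time $n'\geq0$. Then
\[
(\xi_n,\xi_{n-1})\in\mathcal C^h\qquad\mbox{and}\qquad|\xi_n|\geq\e^{n/4}|\xi_0|.
\]
\end{prop}
\begin{proof}
We argue by induction, and assume the conclusion up to time $n$. If $n$ is not critical, then \eqref{eq:rec} gives
\begin{equation}\label{eq:free}
|\xi_{n+1}|\geq(2|x_n|-|b|/\rho)|\xi_n|\geq|x_n||\xi_n|\geq\rho|\xi_n|.
\end{equation}
Since $\rho\geq\e^{1/4}$, the conclusion holds at time $n+1$.

Suppose that $n$ is critical. The orbit has stayed in $\B$ up to time $n$. So $x_{n-m-1},\dots,x_n$ are $o(1)$-close to a backward orbit of $0$ under $x^2-2$, and they are bounded away from $\pm2$. By \eqref{eq:block}, every earlier critical time $n'$ satisfies $n'+L<n-m-1$. Thus the vector lies in $\mathcal C^h$ at time $n-m-1$. By \eqref{eq:free}, the ratio $\xi_{n-m-1}/\xi_{n-m}$ is bounded by a constant.

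Take the line through $(x_{n-m},x_{n-m-1})$ in the direction of the vector. The orbit segments starting on this line solve $m$ equations of the form \eqref{eq:rec} in the unknowns $x_{n-1},\dots,x_{n-m}$. For $b=0$ this system is triangular, with diagonal entries bounded away from $0$. By the implicit function theorem, our segment belongs to a leaf, and $(\xi_n,\xi_{n-1})$ is tangent to that leaf.

Let $g$ be the function $\Theta$ on this leaf and $v$ its critical value. Since $g(x_n)\notin\V$, Lemma \ref{lemma:values} gives $|g(x_n)-v|\geq\frac12\e^{m+1/2}$. By \eqref{eq:fold}, $|g'(x_n)|\geq\e^m$. From the definition of $\Theta$,
\[
\xi_{n+L}=\lambda^L\psi'(\lambda^Lg(x_n))\,g'(x_n)\,\xi_n,
\]
where $\psi'=1+o(1)$. Hence $|\xi_{n+L}|\geq\e^m|\xi_n|\geq\e^{L/4}|\xi_n|$. Differentiating Lemma \ref{lemma:theta}(c) along the leaf by Cauchy's estimate, we get
\[
\xi_{n+L-1}=(1/4+o(1))\,\xi_{n+L}+O(\e^{L/3})\,\xi_n .
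\]
So $|\xi_{n+L-1}|\leq|\xi_{n+L}|$, and the conclusion holds at time $n+L$.
\end{proof}

\subsection{Hyperbolicity and connectivity}\label{subsec:final}

We need four known results, which we state for the maps $H_{b,c}$. Let $G^+=\lim2^{-n}\log^+\|H^n\|$.

\begin{thm}[\cite{BG}]\label{thm:BG}
Suppose that the ratio of the larger to the smaller singular value of $DH^n$ grows exponentially, uniformly on a compact invariant set. Then this set has a dominated splitting.
\end{thm}

\begin{thm}[\cite{LP}]\label{thm:LP}
Suppose that $0<|b|<1/4$, that $J$ has a dominated splitting, and that no cycle has a root of unity as a multiplier. Then $H$ is hyperbolic.
\end{thm}

\begin{thm}[{\cite[Appendix A]{DL}}]\label{thm:DL}
Suppose that $0<|b|<1/16$, and consider an attracting cycle whose multipliers have different moduli. Then the unstable manifold of any saddle point is tangent, at some point of the basin, to the strong stable foliation of the basin.
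\end{thm}

\begin{thm}[\cite{BS6}]\label{thm:BS}
Suppose that $0<|b|<1$. Then $J$ is connected if and only if, for almost every $P$ with respect to the measure of maximal entropy, the restriction of $G^+$ to $W^u(P)\cap U^+$ has no critical points.
\end{thm}

\begin{thm}[\textbf{Hyperbolicity}]\label{thm:hyp}
Let $(b,c)$ be $N$-regular, with $\e$ small. Then $H$ has exactly $N$ attracting cycles, and $J$ has a dominated splitting. If no cycle has a root of unity as a multiplier, then $H$ is hyperbolic. If in addition every point of $\V$ is trapped, then $J$ is connected.
\end{thm}
\begin{proof}
By Proposition \ref{prop:trap}, the critical zone $\mathcal Z$ lies in the union of $U^+$ and the basins of $\mathcal O_1,\dots,\mathcal O_N$.

\smallskip
\noindent(1) \emph{Domination.} Let $P\in K^+\cap K^-$ have an orbit disjoint from $\mathcal Z$. Critical times are more than $L$ apart, so Proposition \ref{prop:cones} applies after at most $m+1$ iterates. It gives
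\begin{equation}\label{eq:growth}
\|DH^n(P)\|\geq C\e^{n/4}\qquad(n\geq0),
\end{equation}
where $C>0$ may depend on the map but not on $P$ or $n$. The product of the singular values is $|b|^n\leq(2\e)^n$. So their ratio is at least $C^2(2\e^{1/2})^{-n}$. This applies to every $P\in J$. Theorem \ref{thm:BG} gives a dominated splitting, and Theorem \ref{thm:LP} gives the statement about hyperbolicity.

\smallskip
\noindent(2) \emph{The number of attracting cycles.} Suppose that there is another attracting cycle, of period $n$. Its basin is disjoint from $\mathcal Z$. By \eqref{eq:growth}, one of its multipliers has modulus at least $\e^{n/4}$. The other then has modulus at most $(2\e^{3/4})^n$.

By Theorem \ref{thm:DL}, some nonzero vector tangent to $W^u$ at a point of the basin is also tangent to the strong stable foliation. Under iteration it shrinks at the rate of the smaller multiplier. But a backward iterate of this vector, based near $(\beta,\beta)$, satisfies the hypotheses of Proposition \ref{prop:cones}. So the vector shrinks at most at the rate $\e^{1/4}$ per iterate, a contradiction.

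\smallskip
\noindent(3) \emph{Connectivity.} Suppose that all of $\V$ is trapped. Then $\mathcal Z\cap U^+=\emptyset$. Let $\xi$ be a nonzero vector tangent to $W^u$ at a point of $U^+$. As in (2), Proposition \ref{prop:cones} applies. So for large $n$ we have $\xi_n\neq0$ and $(\xi_n,\xi_{n-1})\in\mathcal C^h$. Now
\[
2\,\partial G^+(\xi)=\lim_{n\to\infty}2^{-n}\xi_n/x_n .
\]
By \eqref{eq:rec}, the ratio of consecutive terms of this sequence is $1+O(1/|x_n|)$. The series $\sum1/|x_n|$ converges, so the limit is not zero. Thus $G^+$ has no critical point on $W^u\cap U^+$.

Since $H$ is hyperbolic, every unstable manifold is locally a limit of pieces of $W^u$ \cite{BS1}. The function $G^+$ is harmonic and nonconstant on each component of the intersection of such a manifold with $U^+$. By Hurwitz's theorem it has no critical point there either. Theorem \ref{thm:BS} shows that $J$ is connected.
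\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Fix $b\neq0$ and $n\geq1$. The set of $c$ for which $H^n$ has a fixed point with eigenvalue $1$ is the projection of an algebraic set, so it is finite or cofinite. For large $|c|$ the map is a horseshoe and all its cycles are saddles. The set is therefore finite. So only countably many $c$ give a cycle with a root of unity as a multiplier.

By Proposition \ref{prop:model}, Theorems \ref{thm:modelA} and \ref{thm:modelB} apply to the \He family. Each provides an open set of $c$, in which we choose a point outside this countable set. Theorem \ref{thm:hyp} then gives Theorems \ref{thm:A} and \ref{thm:B}. By \eqref{eq:param}, the parameters tend to $(0,-2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $H$ be one of the hyperbolic maps above, with $N_k$ attracting cycles of period $k$. The map $H^n$ has $2^n$ fixed points \cite{FM}. They are all simple, and each is a sink or a saddle in $J$. So $H^n$ has exactly
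\[
2^n-\sum_{k\mid n}kN_k
\]
fixed points in $J$. By M\"obius inversion, the numbers $N_k$ are invariants of the conjugacy class of $H|_J$. Hence the maps of Theorem \ref{thm:A} for different $N$ are not conjugate on their Julia sets.

For the natural extension of a hyperbolic polynomial the same formula holds, with $2$ replaced by the degree. If $H$ is planar, the polynomial must therefore be quadratic and have as many attracting cycles in $\C$ as $H$ has. By Fatou's theorem this number is at most one. So the maps of Theorem \ref{thm:A} with $N\geq2$, and those of Theorem \ref{thm:B}, are not planar.
\end{proof}

\end{document}
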